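\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\B{\mathcal{B}}
\def\V{\mathcal{V}}
\def\p{\partial}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title[Non-analytic solutions of semilinear equations]{Non-analytic solutions of semilinear equations with analytic hypoelliptic linearizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tartakoff and Zanghirati \cite{TZ} showed that the analytic hypoellipticity of the Grushin operator survives in a quasilinear model, and raised the question for more general nonlinear subelliptic equations.

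We show that analytic hypoellipticity does not, in general, pass from linear to nonlinear equations. Let
$$L_1=\p_y-(2y+7iy^6)\p_t,\quad L_2=\p_y+(2y-7iy^6)\p_t,\quad L_3=\p_y+7iy^6\p_t .$$
Every linear system $L_ju_j=\sum_k A_{jk}u_k+f_j$ with analytic $A_{jk}$ is subelliptic and analytic hypoelliptic. Nevertheless there are analytic $a_1,a_2,b,f$ for which
$$L_1u_1=a_1u_2,\qquad L_2u_2=a_2u_3,\qquad L_3u_3=b\,u_1u_2+f$$
has a $C^\infty$ solution that is analytic at no point of the line $y=0$. The example can be written as a scalar equation of third order. It also gives a smooth non-analytic minimizer of an analytic functional whose Jacobi operators are analytic hypoelliptic. For two fields of the same class we prove that smooth solutions are always analytic, so three is the least possible number.
\end{abstract}
\maketitle

\section{Introduction and statement of theorems}

In \cite{TZ}, D. S. Tartakoff and L. Zanghirati studied the equation
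$$D_x^2v+(x^rD_t)^2v+\big(x^rh(x,t,u)D_t\big)^2v=f,\qquad v=u,$$
with $h$ real and analytic, and proved that a smooth solution is analytic wherever $f$ is. They offered it as a prototype for a wider problem: whether the linear theorems on analytic hypoellipticity, such as those of Treves \cite{Tr} and Tartakoff \cite{Ta}, remain true for nonlinear subelliptic equations. In the elliptic case this is Hilbert's nineteenth problem, and the answer is yes \cite{Mo}.

Earlier, N. M. Tri \cite{Tri} had proved analytic and Gevrey regularity for semilinear perturbations of powers of the Mizohata operator. M. Derridj and Tartakoff \cite{DT} obtained a global result for quasilinear sums of squares with non-degenerate Levi form. Each of these proofs uses the particular structure of the operator, and together they leave open whether a general principle is at work:

\medskip
\noindent{\bf Question.} {\it Suppose that the linearization of an analytic nonlinear system at every analytic function is subelliptic and analytic hypoelliptic. Are the smooth solutions of the system analytic?}
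\medskip

The hypothesis is imposed on all these linearizations so that a counterexample cannot be a linear one in disguise. We know of no earlier counterexample. In this paper we give one, which is semilinear, quadratic and in two variables. It plays for analytic hypoellipticity the role that M\'etivier's examples \cite{Me} play for Holmgren's theorem.

Fix an odd integer $N\ge3$. We call a vector field on $\R^2$ {\it admissible} if it has the form
\begin{equation}\label{adm}
L=\p_y-Z'(y)\p_t,\qquad Z(y)=S(y)+i\sigma y^N,\quad \sigma=\pm1,
\end{equation}
where $S$ is a real polynomial of degree less than $N$ with $S(0)=0$. We call $S$ the {\it shear} of $L$. In the coordinates $(y,t+S(y))$, $L$ is a Mizohata operator with even exponent $N-1$, so it is analytic hypoelliptic \cite{Mi}. The conjugate of an admissible field is admissible, with the same shear. Our example has $N=7$ and
\begin{equation}\label{Z}
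Z_1=y^2+iy^7,\qquad Z_2=-y^2+iy^7,\qquad Z_3=-iy^7,
\end{equation}
and it reads
\begin{equation}\label{sys}
L_1u_1=a_1u_2,\qquad L_2u_2=a_2u_3,\qquad L_3u_3=b\,u_1u_2+f .
\end{equation}

We now describe the spaces in which \eqref{sys} will be solved. Let $\HH=\{\im t>0\}$ and $D=\HH\cup\{|t|<1\}$. Let $\B$ be the Banach space of quadruples $F=(a_1,a_2,b,f)$ of bounded holomorphic functions on $\{|y|<2\}\times D$, with the supremum norm $\|\cdot\|$, and let $\B_0=\{\|F\|<1/8\}$. Let $\B^\sharp\subset\B$ consist of those $F$ that extend to bounded holomorphic functions on $\{|y|<2,\ \im t>-1\}$. The norm of such an $F$ is still taken in $\B$. For $-1\le y\le1$ put
\begin{equation}\label{G}
G_jg(y,t)=\int_{c_j}^y g\big(y',t+Z_j(y)-Z_j(y')\big)\,dy',\qquad c_1=c_2=-1,\quad c_3=1 .
\end{equation}
The shift of $t$ in \eqref{G} has imaginary part $|y^7-y'^7|\ge0$. Hence $G_j$ acts on bounded functions holomorphic in any half-plane $\im t>-c$, and $L_jG_j=I$. For $F\in\B_0$ we denote by $u^F$ the small solution of
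\begin{equation}\label{int}
u_1=G_1(a_1u_2),\qquad u_2=G_2(a_2u_3),\qquad u_3=G_3(b\,u_1u_2+f)
\end{equation}
(see Lemma \ref{sol}), and we set
$$U_n(F_1,\dots,F_n;t)=\p_{z_1}\cdots\p_{z_n}\,u_3^{z_1F_1+\dots+z_nF_n}(0,t)\big|_{z=0}.$$
This is a finite sum of compositions of products and of the $G_j$. It is therefore holomorphic for $\im t>-1$ when all $F_v\in\B^\sharp$.

\begin{proposition}\label{P1}
Let $L_1,\dots,L_m$ be admissible, and let $A$ be an analytic $m\times m$ matrix on an open set of $\R^2$. If $u$ is a distribution and the functions $L_ju_j-\sum_kA_{jk}u_k$ are analytic, then $u$ is analytic.
\end{proposition}

\begin{proposition}\label{P2}
Let $t_0\in(-\frac14,\frac14)$. Suppose that the set of $F\in\B_0$ for which $u_3^F$ is analytic at $(0,t_0)$ is not meager. Then there is $\delta\in(0,\frac14)$ such that for every $n$
\begin{equation}\label{est}
|U_n(F_1,\dots,F_n;t_0-i\delta)|\le C_n\|F_1\|\cdots\|F_n\|,\qquad F_v\in\B^\sharp .
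\end{equation}
\end{proposition}

\begin{proposition}\label{P3}
For every $t_0\in(-\frac14,\frac14)$ and $\delta\in(0,\frac14)$ there is an $n$ for which \eqref{est} holds with no constant $C_n$.
\end{proposition}

\begin{theorem}\label{T1}
For all $F\in\B_0$ outside a meager set, $u^F$ is a $C^\infty$ solution of \eqref{sys} on $(-1,1)^2$, and the following hold in some neighborhood $Q$ of the origin.
\begin{itemize}
\item[(a)] $u^F$ is analytic at no point of $Q\cap\{y=0\}$. The linearization of \eqref{sys} at any analytic function gains $1/7$ of a derivative and is analytic hypoelliptic.
\item[(b)] $a_1$ and $a_2$ have no zeros in $Q$, and $u=u_1^F$ solves the scalar equation
\begin{equation}\label{scalar}
L_3\,a_2^{-1}L_2\,a_1^{-1}L_1u=b\,a_1^{-1}\,u\,L_1u+f .
\end{equation}
It is analytic at no point of $Q\cap\{y=0\}$. The linearization of \eqref{scalar} at any analytic function is analytic hypoelliptic.
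\item[(c)] Write \eqref{sys} as $L_ju_j=H_j(y,t,u)$. Then $u^F$ is an absolute minimizer of
$$\mathcal E(u)=\int_Q\sum_j|L_ju_j-H_j(y,t,u)|^2\,dy\,dt .$$
The Jacobi operator of $\mathcal E$ at any analytic function is analytic hypoelliptic.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $L_1,\dots,L_m$ be admissible fields whose shears take at most two distinct values. Let $H(y,t,u)$ be analytic in all variables and holomorphic in $u$. Then every $C^\infty$ solution of $L_ju_j=H_j(y,t,u)$, $j=1,\dots,m$, is analytic.
\end{theorem}

The mechanism behind Theorem \ref{T1} is the one found by Rauch and Reed \cite{RR} for hyperbolic systems: two singularities that cross create a third. Here the characteristics are complex, so each interaction pushes the new singularity away from the real domain. Informally, an interaction at height $y=h$ turns singularities at $t\pm h^2$ into one at $t$, and costs about $h^7$ in depth. A random walk with steps $\pm h^2$ covers a fixed distance in about $h^{-4}$ steps, so the total cost tends to zero with $h$. Section 5 makes this precise and rules out cancellation between different sequences of interactions. The use of Baire's theorem to turn analyticity into an estimate is classical (see \cite{OR}). Differentiating in several amplitudes to expose an interaction is a standard device in nonlinear inverse problems \cite{KLU}.

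Below, $X\lesssim Y$ means $X\le CY$ with $C$ independent of the parameters being varied.

\section{Preliminary Observations and Lemmas}

An admissible field is elliptic where $y\ne0$. There, smooth solutions of all our systems are analytic by \cite{Mo}. We shall also use the subellipticity of the Mizohata operator \cite[Ch.~XXVII]{H}:
\begin{equation}\label{sub}
u\in\mathcal D',\quad Lu\in H^s_{loc}\quad\Longrightarrow\quad u\in H^{s+1/N}_{loc}.
\end{equation}

\begin{lemma}\label{smooth}
In Proposition \ref{P1}, $u$ is $C^\infty$. Every bounded distribution solution of \eqref{sys} is $C^\infty$.
\end{lemma}
\begin{proof}
Iterate \eqref{sub}. In the second case use that $H^s_{loc}\cap L^\infty$ is an algebra for $s\ge0$.
\end{proof}

\begin{lemma}\label{max}
Let $L$ be as in \eqref{adm} and $X=\p_y-S'\p_t$. Then, in $L^2$ norms,
$$\|Xw\|+\|y^{N-1}\p_tw\|\lesssim\|Lw\|,\qquad w\in C_0^\infty(\R^2).$$
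\end{lemma}
\begin{proof}
After a shear, a Fourier transform in $t$ and a real dilation of $y$, it suffices to bound $y^{N-1}w$ by $w'+Ny^{N-1}w$ in $L^2(\R)$. The kernel involved is $y^{N-1}e^{y'^N-y^N}$, for $y'<y$. Its integral in $y$ is $1/N$. Its integral in $y'$ is bounded, because $y^N-y'^N\ge cy^{N-1}(y-y')$ for odd $N$. Schur's test applies.
\end{proof}

Let $\mathcal Y$ be the space of bounded continuous functions on $[-1,1]\times\HH$ that are holomorphic in $t$.

\begin{lemma}\label{sol}
For $F\in\B_0$, \eqref{int} has a unique solution $u^F$ in the closed unit ball of $\mathcal Y^3$, and it depends holomorphically on $F$. Its boundary value, also denoted $u^F$, is a $C^\infty$ solution of \eqref{sys} on $(-1,1)^2$. If $u^F_3$ is analytic at $(0,t_0)$, then $u_3^F(0,\cdot)$ extends holomorphically from $\HH$ to a neighborhood of $t_0$.
\end{lemma}
\begin{proof}
Since $\|G_j\|\le2$, the right side of \eqref{int} maps the unit ball into itself with Lipschitz constant at most $1/2$. The Picard iterates are polynomials in $F$ and converge uniformly. By Fatou's theorem, $u^F(y,t+i\epsilon)$ converges boundedly almost everywhere as $\epsilon\downarrow0$. The limit solves \eqref{sys}, and is smooth by Lemma \ref{smooth}.

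Suppose its third component has a holomorphic extension $\tilde u$ near $(0,t_0)$. For almost every small $y$, the functions $\tilde u(y,\cdot)$ and $u_3^F(y,\cdot)$ have the same boundary values near $t_0$, so they agree in an upper half-disc. By continuity in $y$ they also agree for $y=0$.
\end{proof}

To write $U_n$ explicitly we need some notation.

\begin{definition}
Let $\V$ be a finite set of vertices, each of one of the {\rm kinds} $a_1,a_2,b,f$. The {\rm index} $j(v)$ of a vertex is $1,2,3,3$ respectively; it is the number of the equation of \eqref{sys} in which that coefficient occurs. A {\rm tree on $\V$} is a tree with vertex set $\V\cup\{o\}$, rooted at an extra vertex $o$, such that:
\begin{itemize}
\item $o$ and each vertex of kind $a_2$ have one child, of index $3$;
\item each vertex of kind $a_1$ has one child, of index $2$;
\item each vertex of kind $b$ has two children, of indices $1$ and $2$;
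\item vertices of kind $f$ have no children.
\end{itemize}
\end{definition}

Given a tree $T$, write $\hat v$ for the parent of $v$. Put $y_o=0$ and $t_o=t$, and define polynomials $t_v=t_v^T(y)$ in $y=(y_v)_{v\in\V}$ by
\begin{equation}\label{tv}
t_v+Z_{j(v)}(y_v)=t_{\hat v}+Z_{j(v)}(y_{\hat v}).
\end{equation}
Let $\Delta_T$ be the set of $y\in[-1,1]^\V$ such that $y_v\le y_{\hat v}$ when $j(v)\ne3$, and $y_v\ge y_{\hat v}$ when $j(v)=3$. On $\Delta_T$ we have
\begin{equation}\label{cost}
\im(t_v-t_{\hat v})=|y_v^7-y_{\hat v}^7| .
\end{equation}

\begin{lemma}\label{trees}
For $v\in\V$, let $F_v\in\B^\sharp$ have a single non-zero entry $\varphi_v$, in the position given by the kind of $v$. Then for $n=|\V|$ and $\im t>-1$,
$$U_n\big((F_v)_{v\in\V};t\big)=\pm\sum_T\int_{\Delta_T}\prod_{v\in\V}\varphi_v\big(y_v,t^T_v(y)\big)\,dy ,$$
where the sum is over all trees on $\V$.
\end{lemma}
\begin{proof}
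Take $F=\sum z_vF_v$ in \eqref{int}. For $\mathcal W\subset\V$, a term in the coefficient of $\prod_{v\in\mathcal W}z_v$ in $u_j$ arises as follows. One chooses the vertex of index $j$ that supplies the coefficient in the $j$th equation, and distributes the other vertices of $\mathcal W$ among the factors $u_k$ that multiply it. Since $u^0=0$, induction on $|\mathcal W|$ gives the formula. Each vertex of index $3$ contributes a minus sign, so the sign is the same for all $T$.
\end{proof}

\section{Proof of Proposition 1.1}

We may work at the origin. By Lemma \ref{smooth} and the Cauchy--Kovalevskaya theorem, we may assume that $u$ is smooth and $L_ju_j=(Au)_j$. Fix $d>0$ so small that $u$ is defined near $\{0\}\times[-d,d]$ and $A$ is bounded and holomorphic for $|y|<d$, $|t|<8d$. We shall pair $u$ with a solution of the transposed system on $[-r,r]\times[-d,d]$, where $r$ is small. The solution will be a sum with one term for each shear.

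\subsection{Paths of integration}
Let $\theta=\pi/(8N)$ and
$$\Gamma=\{0\}\cup\{s:\theta/2\le\arg s\le\pi-\theta/2\},\qquad E=\C\setminus\Gamma,$$
$$\Omega^\pm=\{\pm re^\omega:\ |\im\omega|<\theta,\ \re\omega<-|\im\omega|\}.$$
Since $\Gamma$ is a convex cone, $E-\Gamma\subset E$.

\begin{lemma}\label{paths}
Let $W=Z_j-S_k$ and let $r$ be small. On each of the sets $\overline{\Omega^\pm}$ there are paths $\gamma_y$ from $y$ to a fixed endpoint, continuous in $y$ and of length $\lesssim r$, such that $W(y')-W(y)\in\Gamma$ for $y'\in\gamma_y$.
\end{lemma}
\begin{proof}
It suffices that $dW\in\Gamma$ along the paths. We have
$$dW=\kappa|y|^\alpha e^{i\alpha\im\omega}(1+O(r))\,d\omega,\qquad 1\le\alpha\le N,$$
where the constant $\kappa\neq0$ is real if $S_j\ne S_k$ and imaginary if $S_j=S_k$. Note that $|\alpha\im\omega|\le\pi/8$.

If $\kappa>0$, take the endpoint $\omega_+=-\theta+i\theta$. When $\re\omega\le-\theta$, go vertically up to the line $\im\omega=\theta$ and then right to $\omega_+$. Otherwise take the segment to $\omega_+$, whose direction lies in $[\pi/2,3\pi/4]$. In all cases $\arg dW$ is within $O(r)$ of $[\theta,7\pi/8]$. If $\kappa<0$, use the mirror images of these paths in the real $\omega$-axis.

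If $\kappa\in i\R_+$, take the segment to $\omega=0$, whose direction lies in $[-\pi/4,\pi/4]$. If $\kappa\in-i\R_+$, go horizontally to the left, ending at $y=0$. In both cases $\arg dW\in[\pi/8,7\pi/8]$.
\end{proof}

Let $\mathcal A^\pm$ be the space of bounded continuous functions $c(y,s)$ on $\overline{\Omega^\pm}\times E$ that are holomorphic in the interior. For $c\in\mathcal A^\pm$ put
$$K_Wc(y,s)=-\int_{\gamma_y}c\big(y',s+W(y)-W(y')\big)\,dy' .$$
Near a given $(y_1,s_1)$, Cauchy's theorem lets us replace $\gamma_y$ by the segment $[y,y_1]$ followed by $\gamma_{y_1}$. Hence
\begin{equation}\label{K}
K_Wc\in\mathcal A^\pm,\qquad (\p_y-W'\p_s)K_Wc=c,\qquad \|K_Wc\|\lesssim r\|c\| .
\end{equation}

\subsection{A parametrix for the transposed system}
Take $r$ so small that $|S_j(y)|\le d/4$ for $|y|\le r$. Let $\mathcal X$ be the space of families $c=(c^\pm_{j,S})$ with $c^\pm_{j,S}\in\mathcal A^\pm$, where $1\le j\le m$ and $S$ runs over the distinct shears. For a parameter $|\zeta|<d$, such a family {\it represents} the function $w$ given by
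$$w_j(y,t)=\sum_Sc^\pm_{j,S}\big(y,t+S(y)-\zeta\big),\qquad 0<\pm y\le r,$$
wherever all the arguments $t+S(y)-\zeta$ lie in $E$. On the term with shear $S$, the field $L_j$ acts as $\p_y-(Z_j-S)'\p_s$. The jump $w_j(0^+,t)-w_j(0^-,t)$ is an element of $H^\infty(E)$ evaluated at $t-\zeta$. We need three operators.

First, for $g\in H^\infty(E)$, let $J_jg\in\mathcal X$ have the single non-zero entry $-\sigma_jg(s+i\sigma_jy^N)$, in position $(j,S_j)$ and on the side $\sigma_j\re y<0$. On that side $-i\sigma_jy^N\in\Gamma$, so the entry is well defined. The function represented is annihilated by $L_j$ and has jump $g$.

Second, apply $K_{Z_j-S}$ to each entry $c^\pm_{j,S}$, and then subtract $J_j$ of the resulting jump in each component. This defines $\mathcal G:\mathcal X\to\mathcal X$ with $\|\mathcal G\|\lesssim r$. If $c$ represents $w$, then $\mathcal Gc$ represents a function $w'$ without jump such that $L_jw'_j=w_j$.

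Third, we multiply by ${}^t\!A$, using Vitushkin's localization operator to stay in $\mathcal X$. Take $\chi\in C_0^\infty(\{|s|<5d\})$ equal to $1$ for $|s|\le4d$. Put
$$h^\pm_{j,S}(y,s)=\sum_kA_{kj}\big(y,s+\zeta-S(y)\big)c^\pm_{k,S}(y,s),\qquad s\in E,\ |s|<5d,$$
and define $\mathcal M_\zeta c$, entry by entry, by
$$\mathcal M_\zeta c=\chi h-\frac1\pi\iint_E\frac{\bar\p\chi(s')\,h(y,s')}{s-s'}\,d\re s'\,d\im s' .$$
The right side is bounded, and holomorphic in $s\in E$. So $\mathcal M_\zeta$ is a bounded operator on $\mathcal X$, holomorphic in $\zeta$, with a bound independent of $r$. Moreover $h-\mathcal M_\zeta c$ extends holomorphically to the full disc $|s|<4d$.

Now fix $r$ so that $\|\mathcal G\mathcal M_\zeta\|\le1/2$. Let $\epsilon=\tan(\theta/2)$. Choose $0<\rho\le\epsilon d/2$ such that $u(\pm r,\cdot)$ is holomorphic within distance $2\rho$ of $[-d,d]$; this is possible by ellipticity. The function $g_0(s)=(s-i\rho/2)^{-1}$ is bounded on $E$. For a given $l$, solve
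$$c=J_lg_0-\mathcal G\mathcal M_\zeta c$$
by a Neumann series. The solution is holomorphic in $\zeta$. With $z=\zeta+i\rho/2$, it represents a function $w$ satisfying
\begin{equation}\label{w}
L_jw_j+({}^t\!Aw)_j=g_j\quad(y\ne0),\qquad w_j(0^+,t)-w_j(0^-,t)=\frac{\delta_{jl}}{t-z}.
\end{equation}
Here the remainder $g(y,t;\zeta)$, for $|y|\le r$ and $|t|\le d$, extends to a bounded function that is holomorphic in $|\zeta|<d$.

\subsection{Green's formula}
If $\im\zeta>0$, then $w$ is defined for all $\im t\le0$. By \eqref{w}, for $y\neq0$,
$$\sum_j\big[\p_y(u_jw_j)-\p_t(Z_j'u_jw_j)\big]=u\cdot g .$$
Integrating over the two halves of $[-r,r]\times[-d,d]$, we obtain
$$\int_{-d}^d\frac{u_l(0,t)}{t-z}\,dt=\int_{-d}^d\big[u\cdot w\big]_{y=-r}^{y=r}dt-\sum_j\int_{-r}^r\big[Z_j'u_jw_j\big]_{t=-d}^{t=d}dy-\iint u\cdot g .$$

In the first integral on the right, replace $[-d,d]$ by the polygonal path through $-d$, $-d-i\rho$, $d-i\rho$, $d$. Let $|\zeta|<\rho$ and $s=t+S(y)-\zeta$. On the bottom of the path, $\im s<0$. On its vertical sides, including $t=\pm d$, we have $|\re s|\ge d/2$ and $\im s<\rho\le\epsilon|\re s|$. In both cases $s\in E$. Thus all three terms on the right are holomorphic for $|\zeta|<\rho$, and this disc contains the point $z=0$.

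So the Cauchy transform of $u_l(0,\cdot)$ extends holomorphically from the upper half-plane across $0$. The change $t\mapsto-t$ preserves admissibility, so it also extends from the lower half-plane. By the jump formula, $u(0,\cdot)$ is analytic at $0$. The line $y=0$ is non-characteristic, and the theorems of Cauchy--Kovalevskaya and Holmgren show that $u$ is analytic at the origin. \qed

\section{Proof of Proposition 1.2}

Let $\mathcal F_k$ be the set of $F\in\B_0$ such that $u_3^F(0,\cdot)$ extends holomorphically to $|t-t_0|<1/k$ with modulus at most $k$. By Montel's theorem it is closed in $\B_0$. By Lemma \ref{sol} and the hypothesis, some $\mathcal F_k$ has an interior point $F_0$. We have to move this information from $F_0$ to $0$.

Let $\eta=1/(4k)$, and let $c_j(F)$ be the $j$th Taylor coefficient of $u_3^F(0,\cdot)$ at $t_0+i\eta$. It is holomorphic in $F$, and
$$|c_j|\le\eta^{-j}\ \text{ on }\B_0,\qquad |c_j|\le k(3\eta)^{-j}\ \text{ on }\mathcal F_k .$$
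Choose $\varrho>1$ and $0<\epsilon<\min(1,\varrho-1)$ such that, for $\|F\|\le\epsilon$, the point $zF_0+F$ lies in $\B_0$ when $|z|\le\varrho$ and in $\mathcal F_k$ when $|z-1|\le\epsilon$. Apply the two constants theorem to $z\mapsto c_j(zF_0+F)$ at $z=0$. It gives $\vartheta\in(0,1)$, independent of $j$ and $F$, such that
$$|c_j(F)|\le k\,(3^\vartheta\eta)^{-j},\qquad\|F\|\le\epsilon .$$
Thus $u_3^F(0,t)$ extends to a holomorphic function of $(F,t)$ for $\|F\|<\epsilon$ and $|t-t_0-i\eta|<3^\vartheta\eta$. This disc lies in $\{\im t>-1\}$.

Choose $\delta\in(0,\frac14)$ with $\eta+\delta<3^\vartheta\eta$. At $t=t_0-i\delta$ the extension is bounded uniformly in $F$. For $F_v\in\B^\sharp$, its mixed derivative at $F=0$ in the directions $F_1,\dots,F_n$ agrees with $U_n$ in the upper half-plane, and hence on the whole disc. Cauchy's inequalities now give \eqref{est}. \qed

\section{Proof of Proposition 1.3}

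Assume that \eqref{est} holds for all $n$. Throughout this section $t_o=t_0-i\delta$. The functions $\varphi_v$ are bounded and holomorphic on $\{|y|<2,\ \im t>-1\}$, and $\|\varphi_v\|$ is the supremum over $\{|y|<2\}\times D$.

\subsection{Isolating one tree}
\begin{lemma}\label{one}
For each tree $T$ on $\V$ there is a rational function $p\not\equiv0$, without poles on $\Delta_T$, such that for all $\varphi_v$
\begin{equation}\label{single}
\Big|\int_{\Delta_T}p(y)\prod_v\varphi_v\big(y_v,t^T_v(y)\big)\,dy\Big|\le C_T\prod_v\|\varphi_v\| .
\end{equation}
\end{lemma}
\begin{proof}
Let $T'\ne T$ be another tree on $\V$. Some vertex $v$ has a parent $w$ in $T$ and a different parent $w'$ in $T'$. With $j=j(v)$, consider the polynomial
$$q_{T'}=t_v+Z_j(y_v)-t_{w'}-Z_j(y_{w'})$$
in the independent variables $(y_v,t_v)_{v\in\V}$. By \eqref{tv} it vanishes on the graph of $t^{T'}$. On the graph of $t^T$ it equals
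\begin{equation}\label{diff}
\big(t^T_w+Z_j(y_w)\big)-\big(t^T_{w'}+Z_j(y_{w'})\big).
\end{equation}
One of $w,w'$, call it $w''$, is not an ancestor of the other in $T$. Then $w''\ne o$, and $j(w'')\ne j$, since in any tree a child and its parent have different indices. By \eqref{tv}, the variable $y_{w''}$ enters \eqref{diff} only through the term $\pm(Z_j-Z_{j(w'')})(y_{w''})$, which is not constant. So \eqref{diff} is not identically zero.

Let $q$ be the product of the $q_{T'}$ over all $T'\ne T$, and let $M$ be its degree. Then $q\prod_v(t_v+2i)^{-M}$ is a finite sum of products $\prod_vq_v(y_v,t_v)$, each $q_v$ being bounded and holomorphic on $\{|y|<2,\ \im t>-1\}$. Apply \eqref{est} and Lemma \ref{trees} to the functions $q_v\varphi_v$, and add the results. Every tree other than $T$ drops out, which leaves \eqref{single}.
\end{proof}

\subsection{The choice of the tree}
Let $R$ be a large integer and $h=(\pi/R)^{1/2}$. Run a simple random walk from $0$, and stop it when it reaches $\pm R$ or has made $R^3$ steps. Its histories are words $\omega$ in $\{+,-\}$, with length $|\omega|$ and sum $\Sigma(\omega)$.

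To a word at which the walk stops we attach a leaf $v_\omega$, of kind $f$. To every other history we attach a vertex $v_\omega$ of kind $b$, together with three auxiliary vertices, of the kinds shown, forming the two descending chains
$$v_\omega\to a_1\to a_2\to v_{\omega+},\qquad v_\omega\to a_2\to v_{\omega-}.$$
The child of $o$ is the vertex of the empty word. This defines $\V$ and $T$.

Give $v_\omega$ the weight $\xi=2^{-|\omega|}$, and each of its auxiliary vertices half of that. The weight of a vertex other than a leaf is the sum of the weights of its children, and the leaves $\ell$ have total weight $1$. The walk needs on average $R^2$ steps to reach $\pm R$, so the stopped walk has mean length at most $R^2$. Consequently
\begin{equation}\label{weights}
\sum_v\xi_v\le1+\tfrac52R^2\lesssim h^{-4}.
\end{equation}
Call a leaf $v_\omega$ {\it good} if $|\Sigma(\omega)|=R$. By Markov's inequality the other leaves have total weight at most $1/R$. Every branch of $T$ has at most $4R^3\lesssim h^{-6}$ edges. Until the last paragraph of this section, all implied constants are absolute.

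The interior points $x$ of $\Delta_T$ such that
$$|x_v-h|<h^7\ \text{ if }j(v)=3,\qquad |x_v|<h^7\ \text{ if }j(v)\ne3,$$
form a non-empty open set. Fix one with $p(x)\ne0$, put $x_o=0$, and write $t_v=t_v^T$ and $s_v=t_v(x)$. By \eqref{tv}, an edge from a vertex of kind $b$ to its child of index $1$ or $2$ changes $s_v$ by $h^2+O(h^7)$ or $-h^2+O(h^7)$ respectively. Every other edge changes it by $O(h^7)$. Hence, for a leaf $\ell=v_\omega$,
\begin{equation}\label{leaf}
s_\ell=t_0-i\delta+h^2\Sigma(\omega)+O(h).
\end{equation}
For good leaves, $h^2\Sigma(\omega)=\pm\pi$.

Summing \eqref{tv} with weights, we find
\begin{equation}\label{theta}
\sum_\ell\xi_\ell t_\ell=t_o+\sum_v\xi_v(t_v-t_{\hat v})=t_o+\sum_v\theta_v(y_v),
\end{equation}
where $\theta_v=\sum_{\hat w=v}\xi_wZ_{j(w)}-\xi_vZ_{j(v)}$. By \eqref{Z}, the quotient $\theta_v(y)/\xi_v$ equals
$$-2y^2,\qquad y^2-2iy^7,\qquad 2iy^7,\qquad iy^7$$
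for the kinds $a_1,a_2,b,f$ respectively. The cancellation of $y^2$ for the kind $b$ is the resonance on which the example rests. In all four cases
\begin{equation}\label{small}
|\theta_v'(x_v)|\lesssim\xi_vh^6 .
\end{equation}

\subsection{The test functions}
Let $\mu=h^{9/2}$ and $\varphi_v=e^{\lambda\psi_v}$, where $\lambda>0$ and
$$\psi_v(y,t)=-i\theta_v'(x_v)(y-x_v)-\mu\xi_v(y-x_v)^2+
\begin{cases}\xi_v\,e^{i(t-s_v)}&\text{if $v$ is a leaf,}\\0&\text{otherwise.}\end{cases}$$
By \eqref{weights} and \eqref{small}, the suprema over $|y|<2$ of the polynomial terms add up to $O(h^{1/2})$.

For small $h$, \eqref{leaf} gives $\im s_\ell\le-\delta/2$. So $|e^{i(t-s_\ell)}|$ is at most $e^{-\delta/2}$ on $\HH$, and at most $e$ on $D$. If $\ell$ is good and $|t|<1$, then $\re(t-s_\ell)$ is within $\frac54+O(h)<\frac\pi2$ of $\pm\pi$, and therefore $\re e^{i(t-s_\ell)}<0$. Altogether,
\begin{equation}\label{upper}
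\prod_v\|\varphi_v\|\le\exp\big(\lambda(e^{-\delta/2}+e/R+O(h^{1/2}))\big).
\end{equation}

\subsection{The lower bound}
The integrand in \eqref{single} is $p\,e^{\lambda\Psi}$, where $\Psi(y)=\sum_v\psi_v(y_v,t_v(y))$. We have $\Psi(x)=1$, and $d\Psi(x)=0$ by \eqref{theta}.

\begin{lemma}\label{dom}
If $h$ is small, then $\re\Psi(y)\le1-\frac\mu2\sum_v\xi_v(y_v-x_v)^2$ on $\Delta_T$.
\end{lemma}
\begin{proof}
Put $\kappa_v(y)=\im(t_v-t_{\hat v})=\pm(y_v^7-y_{\hat v}^7)$, which is non-negative on $\Delta_T$ by \eqref{cost}. Let $\Lambda_v=d\kappa_v(x)(y-x)$, and set
$$d_v=(y_v-x_v)^2+(y_{\hat v}-x_{\hat v})^2,\qquad e_v=\min\big(\kappa_v(y),2(3h)^7\big)-\kappa_v(x).$$
Then $|e_v|\lesssim h^7$, and we claim that
\begin{equation}\label{ev}
|e_v-\Lambda_v|\lesssim h^5d_v,\qquad e_v^2\lesssim h^{12}d_v .
\end{equation}
If $d_v\le h^2$, then $|y_v|,|y_{\hat v}|\le3h$, the minimum is $\kappa_v(y)$, and \eqref{ev} follows from Taylor's formula. If $d_v>h^2$, it follows from $|e_v|\lesssim h^7$ and $|\Lambda_v|\lesssim h^6d_v^{1/2}$.

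For a leaf $\ell$, let $\sum^\ell$ denote summation over the vertices $v\ne o$ of its branch, and put $E_\ell=\sum^\ell e_v$. Since the branch has $O(h^{-6})$ edges, $|E_\ell|\lesssim h$, and by the Schwarz inequality $E_\ell^2\lesssim h^6\sum^\ell d_v$. Also $\im(t_\ell-s_\ell)\ge E_\ell$. Hence
$$\re e^{i(t_\ell-s_\ell)}\le e^{-E_\ell}\le1-E_\ell+E_\ell^2\le1-\sum\nolimits^\ell\Lambda_v+Ch^5\sum\nolimits^\ell d_v .$$
Multiply by $\xi_\ell$ and sum over the leaves, noting that $\sum_\ell\xi_\ell\sum^\ell$ becomes $\sum_v\xi_v$. By \eqref{theta},
$$\sum_v\xi_v\Lambda_v=\sum_v\im\theta_v'(x_v)\,(y_v-x_v),$$
and this is exactly the real part of the sum of the linear terms of the $\psi_v$. These contributions therefore cancel. Finally, $\sum\xi_vd_v\le2\sum\xi_v(y_v-x_v)^2$. We get
$$\re\Psi\le1-(\mu-2Ch^5)\sum_v\xi_v(y_v-x_v)^2,$$
and $2Ch^5\le\mu/2$ for small $h$.
\end{proof}

Now fix $R$ so large that Lemma \ref{dom} holds and the right side of \eqref{upper} is at most $e^{\beta\lambda}$ with $\beta<1$. Let $n=|\V|$. Substitute $y=x+\lambda^{-1/2}y'$ and let $\lambda\to\infty$. By Lemma \ref{dom} and dominated convergence,
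$$\lambda^{n/2}e^{-\lambda}\int_{\Delta_T}p\,e^{\lambda\Psi}dy\ \longrightarrow\ p(x)\int_{\R^n}e^{\frac12\langle\Psi''(x)y',y'\rangle}dy' .$$
The limit is not zero, since $p(x)\ne0$ and $\re\Psi''(x)$ is negative definite. This contradicts \eqref{single} and \eqref{upper}. \qed

\section{Proof of Theorem 1}

By Propositions \ref{P2} and \ref{P3}, for each rational $t_0\in(-\frac14,\frac14)$ the set of $F\in\B_0$ for which $u_3^F$ is analytic at $(0,t_0)$ is meager. So is the set where $a_1(0,0)a_2(0,0)=0$. Take $F$ outside these countably many sets; such $F$ exist by Baire's theorem. Let $Q\subset(-\frac14,\frac14)^2$ be a square about the origin on which $a_1a_2\ne0$.

The set where $u_3^F$ is analytic is open, so it contains no point of $Q\cap\{y=0\}$. The linearization of \eqref{sys} at an analytic function is a system of the form treated in Proposition \ref{P1}, and it gains $1/7$ of a derivative by \eqref{sub}. This proves (a).

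For (b), eliminate $u_2=a_1^{-1}L_1u_1$ and $u_3=a_2^{-1}L_2u_2$ from \eqref{sys}. If $u_1^F$ were analytic at a point, then $u_3^F$ would be too. If $w$ solves a linearization of \eqref{scalar} with analytic right side, then
$$\big(w,\ a_1^{-1}L_1w,\ a_2^{-1}L_2a_1^{-1}L_1w\big)$$
solves a system to which Proposition \ref{P1} applies.

For (c), note that $\mathcal E\ge0=\mathcal E(u^F)$. With $e_j=L_ju_j-H_j(y,t,u)$, the Euler--Lagrange system is
$$\overline{L}_ke_k+\sum_j\overline{\p_{u_k}H_j(y,t,u)}\;e_j=0,\qquad k=1,2,3 .$$
The Jacobi operator at an analytic function $v$ is its linearization there. Suppose that it maps $w$ to an analytic function, and put $\dot e_j=L_jw_j-\sum_k\p_{u_k}H_j(y,t,v)w_k$. Then $(w,\bar w,\dot e,\overline{\dot e})$ solves a linear system with analytic coefficients and analytic right side, whose principal part is diagonal with entries $L_j$ and $\overline L_j$. These fields are admissible, so $w$ is analytic by Proposition \ref{P1}. \qed

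\section{Proof of Theorem 2 (Optimality)}

We use the parameter method, in the form due to Angenent \cite{A}. The translation in $t$ has to be cut off without disturbing either of the two real foliations.

It suffices to work at the origin. After a change $t\mapsto t+S_1(y)$, each shear is $0$ or a fixed polynomial $S\not\equiv0$; if there is only one shear, take $S=y$. Write $S=\pm\tau(y)^\alpha$, where $\tau$ is an analytic coordinate vanishing at $0$. Put $X_j=\p_y-S_j'\p_t$. Fix a small $d$, and a real $\chi\in C_0^\infty(-2d,2d)$ equal to $1$ on $[-d,d]$. Let $Q=[-r,r]\times[-3d,3d]$, with $r$ so small that $|S|\le d/2$ on $Q$. For small $a$, define $\Phi_a(y,t)=(\tilde y,\tilde t)$ by
$$\tilde t=t+a\chi(t),\qquad \tau(\tilde y)=\tau(y)\Big(1+a\int_0^1\chi'\big(t+\vartheta S(y)\big)\,d\vartheta\Big)^{1/\alpha}.$$
The derivative of $\Phi_a$ at $a=0$ has leading part $\chi\p_t+\alpha^{-1}\chi'y\p_y$. This is a localization of $\p_t$ corrected by an Euler field, of the type used in \cite{Ta} and \cite[\S8]{BDKT}.

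The map $\Phi_a$ is the identity for $|t|\ge5d/2$, and the translation $t\mapsto t+a$ for $|t|\le d/2$. Moreover
$$\tilde t+S(\tilde y)=t+S(y)+a\chi\big(t+S(y)\big).$$
So $\Phi_a$ maps level curves of $t$ to level curves of $t$, and likewise for $t+S(y)$. It therefore pulls each $X_j$ back to a multiple of itself. Since $\tilde y$ is a smooth multiple of $y$, we get
$$\Phi_a^*L_j=\alpha_jX_j+\beta_jy^{N-1}\p_t,$$
where $\alpha_j$ and $\beta_j$ extend to holomorphic functions of $a$ with values in $C^1(Q)$.

Take $\rho\in C_0^\infty(-r,r)$ equal to $1$ on $[-r/2,r/2]$. For small real $a$, write
$$u\circ\Phi_a=u+g_a+w_a,\qquad w_a=\rho(y)\,(u\circ\Phi_a-u).$$
Then $w_a$ has compact support in the interior of $Q$. The function $g_a$ vanishes for $|y|\le r/2$. Since $u$ is analytic off $y=0$, $g_a$ extends holomorphically in $a$, with values in $C^2(Q)$. We have $\mathcal N(a,w_a)=0$, where
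$$\mathcal N_j(a,w)=(\Phi_a^*L_j)(u+g_a+w)_j-H_j(\Phi_a,\,u+g_a+w).$$

Let $\mathcal H=L^2_y(H^1_t)$ on $Q$. Let $\mathcal K$ be the Hilbert completion of $C_0^\infty(\operatorname{int}Q)^m$ for the norm
$$\|w\|_{\mathcal K}^2=\sum_j\|X_jw_j\|^2_{\mathcal H}+\|y^{N-1}\p_tw_j\|^2_{\mathcal H}.$$
Integration along $X_j$ shows that $\mathcal K$ embeds in $C_y(H^1_t)^m$, and that $\|w\|_{\mathcal H}\le2r\|w\|_{\mathcal K}$. As $C_y(H^1_t)$ is a Banach algebra, $\mathcal N$ is a holomorphic map from a neighborhood of $(0,0)$ in $\C\times\mathcal K$ to $\mathcal H^m$.

Its derivative in $w$ at $(0,0)$ is $\operatorname{diag}(L_j)-\p_uH(y,t,u)$. By Lemma \ref{max}, applied to $w$ and to $\p_tw$, this operator is bounded below once $r$ is small. It then has a bounded left inverse $\Lambda$. By the implicit function theorem, $\Lambda\mathcal N(a,w)=0$ has a unique small solution, and this solution is holomorphic in $a$. For small real $a$ it is $w_a$.

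Hence $u(y,a)=u(y,0)+w_a(y,0)$ extends holomorphically to a fixed disc in $a$, continuously in $|y|\le r/2$. Solutions of the Cauchy problem are unique in this class \cite{Ni}. So $u$ coincides near the origin with the Cauchy--Kovalevskaya solution having data $u(0,\cdot)$, and is analytic. \qed

\begin{remark}
Theorem \ref{T1} concerns a system, a scalar equation of third order and a vector-valued variational integral. It does not decide the Question for a scalar second order sum of squares of real vector fields, which is the setting of \cite{TZ}.
\end{remark}

\end{document}
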